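\documentclass[a4paper,10pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\divergence}{\operatorname{div}}

\title[Convex weights and Poincar\'e--Friedrichs constants]
{On convex weights and the monotonicity of Poincar\'e--Friedrichs constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Licht's theorem that, on every bounded convex domain, the Poincar\'e--Friedrichs constant of the exterior derivative does not increase with the form degree.
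We replace the domain by a convex weight on Euclidean space.
The comparison of two consecutive degrees then reduces to the Cauchy--Schwarz inequality and an integration by parts for test forms.
The argument requires no Gaffney inequality on the domain, no regularity theory, no compact embedding, and no boundary conditions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Poincar\'e--Friedrichs constants control the size of potentials in the $L^2$ de~Rham complex, and they determine the bottom of the positive spectrum of the Hodge--Laplace operators.
Given a domain $\Omega \subseteq \R^n$ and a degree $0 \leq k \leq n-1$, the constant $C_{\PF,\Omega,k}$ is the least number such that
\begin{align}\label{math:pf}
    \inf_{\substack{ z \in H\Lambda^k(\Omega) \\ dz = 0 }} \| u - z \|_{L^2(\Omega)}
    \leq
    C_{\PF,\Omega,k} \| du \|_{L^2(\Omega)},
    \qquad u \in H\Lambda^k(\Omega).
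\end{align}
It is infinite if there is no such number.
Here $H\Lambda^k(\Omega)$ consists of the square-integrable $k$-forms with square-integrable exterior derivative.
The left-hand side is the least norm of a potential of $du$, so $C_{\PF,\Omega,k}$ is also the norm of the pseudoinverse of $d$.

Suppose that $\Omega$ is bounded and convex.
In degree zero, the classical inequality of Payne and Weinberger~\cite{PW}, whose proof in higher dimensions was completed by Bebendorf~\cite{Beb}, states that
\begin{align}\label{math:pw}
    \inf_{c \in \R} \| u - c \|_{L^2(\Omega)}
    \leq
    \frac{\diam(\Omega)}{\pi} \| \nabla u \|_{L^2(\Omega)},
    \qquad u \in H^1(\Omega).
\end{align}
Pauly~\cite{Pau} bounded the constants of all higher degrees by the constant of degree zero.
Guerini and Savo~\cite{GS} had shown that the constants are monotone in the degree when the boundary is smooth, and Licht~\cite{Lic} removed the smoothness assumption.
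Both proofs of monotonicity contract an extremal $k$-form with constant vectors and use the resulting $(k-1)$-forms as competitors.
On a non-smooth domain, the existence, the $H^1$ regularity, and the gradient bound of that extremal form are drawn from Gaffney's inequality on convex domains~\cite{Mit}, which is a substantial theorem in its own right.

The purpose of this note is to prove the monotonicity on all bounded convex domains from first principles.
We keep the idea of contracting with constant vectors, which we take from~\cite{GS,Lic}, and change the rest.
We observe that the distance of \emph{any} form from the closed forms is controlled by the corresponding distances of its contractions.
Hence there is no need for an extremal form, nor for any boundary condition.
This leaves us free to choose the potential on all of $\R^n$, as the one of least norm with respect to a weight $e^{-V}$ that approximates the indicator function of $\Omega$.
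No boundary terms arise there, and convexity enters through the sign of the Hessian of $V$.
The scalar inequality~\eqref{math:pw} is the only theorem that we quote beyond textbook analysis.
As in~\cite{Lic}, it bounds the first constant, and it plays no part in the passage from one degree to the next.

The weighted tools are classical, and we prove the little that we need.
Weighted estimates combined with approximation by cutoff and convolution go back to H\"ormander~\cite{Hor}; see Berndtsson~\cite{Ber} for the exterior derivative.
The commutator that produces the Hessian is familiar from the work of Helffer and Sj\"ostrand~\cite{HS}; see Le~Peutrec~\cite{LeP} for forms of any degree.
Approximating a convex set by smooth log-concave densities is also a standard device.

Section~\ref{section:analysis} sets up the calculus of forms with a weight.
Section~\ref{section:inequalities} contains the main theorem and its proof, and Section~\ref{section:vector} restates it for the gradient, curl, and divergence.

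\subsection{Notation}
A domain is a nonempty connected open set.
For an open set $U \subseteq \R^n$, the spaces $L^2\Lambda^k(U)$ and $C^\infty_c\Lambda^k(U)$ consist of the real $k$-forms with coefficients in $L^2(U)$ and $C^\infty_c(U)$, respectively.
Members of $C^\infty_c\Lambda^k(\R^n)$ are called \emph{test forms}.
Derivatives are distributional, and $\partial_i$ acts on the coefficients of a form.
The indices $i$ and $j$ run from $1$ to $n$.

\section{Analysis of the weighted de~Rham complex}\label{section:analysis}

We recall a few algebraic identities, derive one inequality for test forms, and show that test forms are dense in the relevant space.
In this section, $1 \leq k \leq n$ and $V : \R^n \to \R$ is smooth and convex.

\subsection{Exterior algebra}

The pointwise inner product of $k$-forms is the one for which the forms $dx^{i_1} \wedge \dots \wedge dx^{i_k}$ with $i_1 < \dots < i_k$ are orthonormal.
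Let $\iota_i$ denote contraction with the $i$-th coordinate vector.
It is the pointwise adjoint of $u \mapsto dx^i \wedge u$, and $\iota_i \iota_j = - \iota_j \iota_i$.
Since each basis $k$-form contains exactly $k$ of the factors $dx^i$, any two $k$-forms $v$ and $w$ satisfy
\begin{align}\label{math:counting}
    \sum_i \langle \iota_i v, \iota_i w \rangle = k \langle v, w \rangle .
\end{align}
The exterior derivative $dv = \sum_i dx^i \wedge \partial_i v$ obeys Cartan's formula
\begin{align}\label{math:cartan}
    d \iota_i v = \partial_i v - \iota_i dv .
\end{align}

\subsection{Smooth forms with a convex weight}

We define
\begin{align*}
    \langle v, w \rangle_V := \int_{\R^n} \langle v, w \rangle \, e^{-V} \,\mathrm{d}x,
    \qquad
    \| v \|_V^2 := \langle v, v \rangle_V,
    \qquad
    \delta_V v := \sum_j \iota_j \big( (\partial_j V) v - \partial_j v \big).
\end{align*}
Integration by parts gives $\langle d\phi, v \rangle_V = \langle \phi, \delta_V v \rangle_V$ for test forms $\phi$ and $v$.
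From the formula for $\delta_V$ we read off
\begin{align}\label{math:commutators}
    \delta_V \iota_i = - \iota_i \delta_V,
    \qquad
    \delta_V \partial_i = \partial_i \delta_V - \sum_j (\partial_i \partial_j V) \, \iota_j .
\end{align}

\begin{lemma}\label{lemma:energy}
    Every $v \in C^\infty_c\Lambda^k(\R^n)$ satisfies
    \begin{align*}
        \sum_i \| d \iota_i v \|_V^2 \leq k \| dv \|_V^2 + \| \delta_V v \|_V^2 .
    \end{align*}
\end{lemma}
\begin{proof}
    Apply $\delta_V$ to~\eqref{math:cartan} and use~\eqref{math:commutators}:
    \begin{align*}
        \delta_V d \iota_i v
        =
        \iota_i \delta_V dv + \partial_i \delta_V v - \sum_j (\partial_i \partial_j V) \, \iota_j v .
    \end{align*}
    Take the weighted inner product with $\iota_i v$ and sum over $i$.
    On the right-hand side, we use~\eqref{math:counting} for the first term and $\sum_i dx^i \wedge \partial_i = d$ for the second.
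    This gives
    \begin{align*}
        \sum_i \| d \iota_i v \|_V^2
        =
        k \langle \delta_V dv, v \rangle_V
        + \langle d \delta_V v, v \rangle_V
        - \sum_{i,j} \big\langle (\partial_i \partial_j V) \, \iota_j v, \iota_i v \big\rangle_V .
    \end{align*}
    The first two terms equal $k \| dv \|_V^2$ and $\| \delta_V v \|_V^2$.
    The last sum is nonnegative because the Hessian of $V$ is positive semidefinite.
\end{proof}

\subsection{Rough forms with a convex weight}

Let $L^2_V\Lambda^k$ be the Hilbert space of measurable $k$-forms on $\R^n$ with $\|v\|_V < \infty$.
Let $X^k_V$ be the space of those $v \in L^2_V\Lambda^k$ for which $dv \in L^2_V\Lambda^{k+1}$ and $\delta_V v \in L^2_V\Lambda^{k-1}$, with the norm $\|v\|_V + \|dv\|_V + \|\delta_V v\|_V$.

\begin{lemma}\label{lemma:density}
    The test forms are dense in $X^k_V$.
\end{lemma}
\begin{proof}
    Let $v \in X^k_V$.
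    Fix $\chi \in C^\infty_c(\R^n)$ equal to one near the origin, and set $\chi_r(x) := \chi(x/r)$.
    By the product rule, $d(\chi_r v) - \chi_r dv$ and $\delta_V(\chi_r v) - \chi_r \delta_V v$ are pointwise bounded by a constant multiple of $|v|/r$.
    Thus $\chi_r v \to v$ in $X^k_V$ as $r \to \infty$, and we may assume that $v$ has compact support.

    On a fixed compact set, $V$ and $\nabla V$ are bounded.
    For forms supported in that set, the norm of $X^k_V$ is therefore equivalent to the norm obtained with $V = 0$.
    The operators $d$ and $\delta_0$ have constant coefficients and commute with convolution, so the mollifications of $v$ converge to $v$ in that norm.
\end{proof}

\section{Comparison of Poincar\'e--Friedrichs constants}\label{section:inequalities}

We now return to a domain $\Omega$.
The forms $z \in L^2\Lambda^k(\Omega)$ with $dz = 0$ make up a closed subspace $\calN\Lambda^k(\Omega)$.
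We abbreviate the left-hand side of~\eqref{math:pf} by
\begin{align*}
    [v] := \inf_{ z \in \calN\Lambda^k(\Omega) } \| v - z \|_{L^2(\Omega)},
    \qquad v \in L^2\Lambda^k(\Omega).
\end{align*}
This is a seminorm with $[v] \leq \|v\|_{L^2(\Omega)}$.
If $v$ is defined on a larger set, then $[v]$ refers to its restriction to $\Omega$.
The following auxiliary inequality links consecutive degrees on any domain.

\begin{lemma}\label{lemma:distance}
    Let $1 \leq k \leq n$ and $v \in L^2\Lambda^k(\Omega)$. Then
    \begin{align*}
        k [v]^2 \leq \sum_i [\iota_i v]^2 .
    \end{align*}
\end{lemma}
\begin{proof}
    Let $w$ be the component of $v$ orthogonal to $\calN\Lambda^k(\Omega)$, so that $\langle v, w \rangle_{L^2(\Omega)} = \| w \|_{L^2(\Omega)}^2 = [v]^2$.
    If $z \in \calN\Lambda^{k-1}(\Omega)$, then $dx^i \wedge z \in \calN\Lambda^k(\Omega)$.
    Hence $\iota_i w$ is orthogonal to $\calN\Lambda^{k-1}(\Omega)$.
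    Using~\eqref{math:counting} in the first and last steps, we get
    \begin{align*}
        k [v]^2
        =
        \sum_i \langle \iota_i v, \iota_i w \rangle_{L^2(\Omega)}
        \leq
        \sum_i [\iota_i v] \, \| \iota_i w \|_{L^2(\Omega)}
        \leq
        \Big( \sum_i [\iota_i v]^2 \Big)^{\frac12} \sqrt{k} \, [v],
    \end{align*}
    which implies the claim.
\end{proof}

The main theorem, which is due to Licht~\cite{Lic}, follows by combining this lemma with Lemma~\ref{lemma:energy}.

\begin{theorem}\label{theorem:main}
    For every bounded convex domain $\Omega \subseteq \R^n$,
    \begin{align*}
        \frac{\diam(\Omega)}{\pi}
        \geq C_{\PF,\Omega,0}
        \geq C_{\PF,\Omega,1}
        \geq \dots
        \geq C_{\PF,\Omega,n-1} .
    \end{align*}
\end{theorem}
\begin{proof}
    The first inequality is~\eqref{math:pw}.
    Let $1 \leq k \leq n-1$, and suppose inductively that $C := C_{\PF,\Omega,k-1}$ is finite.
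    We must show that every $u \in H\Lambda^k(\Omega)$ satisfies
    \begin{align}\label{math:goal}
        [u] \leq C \| du \|_{L^2(\Omega)} .
    \end{align}

    \emph{Step 1: the inequality with a weight.}
    Let $V : \R^n \to [0,\infty)$ be smooth and convex with $V = 0$ on $\Omega$.
    Then $\|\cdot\|_{L^2(\Omega)} \leq \|\cdot\|_V \leq \|\cdot\|_{L^2(\R^n)}$.
    For any test $k$-form $v$, Lemma~\ref{lemma:distance}, the definition of $C$, and Lemma~\ref{lemma:energy} give
    \begin{align}\label{math:chain}
        k [v]^2
        \leq \sum_i [\iota_i v]^2
        \leq C^2 \sum_i \| d \iota_i v \|_V^2
        \leq C^2 \left( k \| dv \|_V^2 + \| \delta_V v \|_V^2 \right).
    \end{align}
    The two outer expressions are continuous on $X^k_V$.
    By Lemma~\ref{lemma:density}, the inequality between them holds for all $v \in X^k_V$.

    Now let $u \in H\Lambda^k(\R^n)$.
    The closed forms are a closed subspace of $L^2_V\Lambda^k$, so we can write $u = z + v$ with $z$ in that subspace and $v$ orthogonal to it.
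    Then $dv = du$, and $[v] = [u]$ because $z$ restricts to a member of $\calN\Lambda^k(\Omega)$.
    Moreover, $\langle v, d\phi \rangle_V = 0$ for all test $(k-1)$-forms $\phi$, which means that $\delta_V v = 0$.
    Thus $v \in X^k_V$, and we obtain
    \begin{align}\label{math:weighted}
        [u]^2 \leq C^2 \int_{\R^n} |du|^2 e^{-V} \,\mathrm{d}x,
        \qquad u \in H\Lambda^k(\R^n).
    \end{align}

    \emph{Step 2: removing the weight.}
    For $m \geq 1$, let $\varphi_m \geq 0$ be a smooth function of integral one, supported in the ball of radius $1/m$ around the origin.
    Set
    \begin{align*}
        V_m := \varphi_m \ast \max\big( m \dist(\cdot,\Omega) - 1, \, 0 \big).
    \end{align*}
    The distance from a convex set is convex and $1$-Lipschitz.
    Hence $V_m$ is smooth, convex, nonnegative, and zero on $\Omega$, and $V_m \geq m \dist(\cdot,\Omega) - 2$.
    In particular, $e^{-V_m} \to 0$ outside $\overline\Omega$.
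    Since the boundary of a convex set has measure zero, dominated convergence in~\eqref{math:weighted} yields~\eqref{math:goal} for all $u \in H\Lambda^k(\R^n)$.

    \emph{Step 3: forms defined only on $\Omega$.}
    Let $u \in H\Lambda^k(\Omega)$, and assume after a translation that $0 \in \Omega$.
    For $0 < t < 1$, the form $u_t(x) := u(tx)$ belongs to $H\Lambda^k(t^{-1}\Omega)$, and $t^{-1}\Omega \supseteq \overline\Omega$ by convexity.
    Multiplying $u_t$ by a function in $C^\infty_c(t^{-1}\Omega)$ that equals one on $\Omega$ produces a member of $H\Lambda^k(\R^n)$.
    So $u_t$ satisfies~\eqref{math:goal}.
    As $t \to 1$, the continuity of dilations in $L^2$ shows that $u_t \to u$ and $du_t = t \, (du)(t\,\cdot) \to du$ in $L^2(\Omega)$.
    Therefore $u$ satisfies~\eqref{math:goal}.
\end{proof}

\begin{remark}
    The proof in~\cite{Lic} uses Gaffney's inequality with constant one on non-smooth convex domains, including its regularity statement.
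    It also uses Rellich's theorem, the closed range property, the Hodge decomposition, and the boundary conditions of the dual complex.
    None of these enters above.
    The role of Gaffney's inequality is taken by Lemma~\ref{lemma:energy}, a variant of the weighted Bochner formula for test forms on $\R^n$.
    No regularity is needed because the terms $d\iota_i v$ drop out of~\eqref{math:chain} before we pass to the limit.
    The finiteness of the constants, and with it the closed range property, is a consequence of the induction.
\end{remark}

\section{Vector calculus}\label{section:vector}

Let $\Omega \subseteq \R^3$ be a domain, and let $D$ be one of the operators $\grad$, $\curl$, and $\divergence$.
We write $C_{D,\Omega}$ for the least constant with the following property: whenever $u$ and $Du$ are square-integrable, there is a square-integrable $w$ with
\begin{align*}
    Dw = Du,
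    \qquad
    \| w \|_{L^2(\Omega)} \leq C_{D,\Omega} \| Du \|_{L^2(\Omega)} .
\end{align*}
We recover the three-dimensional statement of~\cite{Lic}.

\begin{theorem}
    For every bounded convex domain $\Omega \subseteq \R^3$,
    \begin{align*}
        \frac{\diam(\Omega)}{\pi}
        \geq C_{\grad,\Omega}
        \geq C_{\curl,\Omega}
        \geq C_{\divergence,\Omega} .
    \end{align*}
\end{theorem}
\begin{proof}
    Let $\omega := dx^1 \wedge dx^2 \wedge dx^3$.
    Identify a vector field $u$ with the $1$-form $\sum_i u_i \, dx^i$ or the $2$-form $\sum_i u_i \, \iota_i \omega$, and a function $f$ with the $0$-form $f$ or the $3$-form $f\omega$.
    These identifications are isometric, and they turn $d$ in degrees $0$, $1$, and $2$ into $\grad$, $\curl$, and $\divergence$.
    Now apply Theorem~\ref{theorem:main}.
\end{proof}

\begin{remark}
    The last of these inequalities is known without convexity; see Rohleder~\cite{Roh} for bounded Lipschitz domains and Ferraresso and Marletta~\cite{FM} for general open sets.
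    The latter authors also work without eigenfunctions.
    They estimate the sum of the squared distances from the gradient fields of three coordinate test fields, which is related in spirit to Lemma~\ref{lemma:distance}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Beb}
M.~Bebendorf,
\emph{A note on the Poincar\'e inequality for convex domains},
Z. Anal. Anwendungen \textbf{22} (2003), 751--756.

\bibitem{Ber}
B.~Berndtsson,
\emph{$L^2$-estimates for the $d$-equation and Witten's proof of the Morse inequalities},
Ann. Fac. Sci. Toulouse Math. (6) \textbf{16} (2007), 773--797.

\bibitem{FM}
F.~Ferraresso and M.~Marletta,
\emph{Comparing Maxwell and Laplacian least spectral points},
arXiv:2612.01234 (2026).

\bibitem{GS}
P.~Guerini and A.~Savo,
\emph{Eigenvalue and gap estimates for the Laplacian acting on $p$-forms},
Trans. Amer. Math. Soc. \textbf{356} (2004), 319--344.

\bibitem{HS}
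B.~Helffer and J.~Sj\"ostrand,
\emph{On the correlation for Kac-like models in the convex case},
J. Stat. Phys. \textbf{74} (1994), 349--409.

\bibitem{Hor}
L.~H\"ormander,
\emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator},
Acta Math. \textbf{113} (1965), 89--152.

\bibitem{LeP}
D.~Le~Peutrec,
\emph{On Witten Laplacians and Brascamp--Lieb's inequality on manifolds with boundary},
arXiv:1607.08714 (2016).

\bibitem{Lic}
M.~W. Licht,
\emph{On the geometry of star domains and the spectra of Hodge--Laplace operators},
arXiv:2411.01655 (2024).

\bibitem{Mit}
M.~Mitrea,
\emph{Dirichlet integrals and Gaffney--Friedrichs inequalities in convex domains},
Forum Math. \textbf{13} (2001), 531--567.

\bibitem{Pau}
D.~Pauly,
\emph{On the Maxwell and Friedrichs/Poincar\'e constants in ND},
Math. Z. \textbf{293} (2019), 957--987.

\bibitem{PW}
L.~E. Payne and H.~F. Weinberger,
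\emph{An optimal Poincar\'e inequality for convex domains},
Arch. Rational Mech. Anal. \textbf{5} (1960), 286--292.

\bibitem{Roh}
J.~Rohleder,
\emph{Curl curl versus Dirichlet Laplacian eigenvalues},
Bull. Lond. Math. Soc. \textbf{57} (2025), 2738--2747.

\end{thebibliography}

\end{document}
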